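\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\epsi}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\slide}{\textsc{SlideStream}}

\title{A Short Proof of Linear-Time Streaming Maximization of
Monotone Submodular Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuhnle showed that a monotone submodular function on $n$ elements can be
maximized under a cardinality constraint $k$ in one deterministic,
linear-time pass with $\lceil n/c\rceil+c$ queries. The ratio is at least
$1/(4c)-\epsi$ and tends to $(1-1/e)/(c+1)$ as $k$ grows. The original
proof combines three algorithms and eight lemmas. We give one algorithm for
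all $k$ and $c$, whose analysis is three applications of subadditivity. It
keeps a first-in, first-out window, and advances the window when doing so
multiplies its value by a fixed factor. The memory bound improves from
$O(ck\log(k)\log(1/\epsi))$ to $O((k+c)\log(k/\epsi))$. We also derive
Kuhnle's multi-pass $(1-1/e-\epsi)$-approximation.
\end{abstract}

\section{Introduction}\label{sec:intro}

\begin{table}[t]
\caption{Deterministic single-pass algorithms with at most about one query
per element.}\label{table:cmp}
\begin{center}\footnotesize
\begin{tabular}{llll}\toprule
Reference & Ratio & Memory & Queries\\ \midrule
\textsc{QuickSwap} \cite{Dutting2023,Balkanski2024} & $1/4$ & $O(n)$ & $n$\\
\textsc{Encompassing-Set} \cite{Dutting2024} & $0.3178-1/k$ & $O(n)$ & $n$\\
$\textsc{QuickStream}_c$ \cite{Kuhnle2021} & $1/(4c)-\epsi$
  & $O(ck\log(k)\log(1/\epsi))$ & $\lceil n/c\rceil+c$\\ \midrule
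$\slide_c$ (Theorem~\ref{thm:main}) & $1/(4c)-\epsi$
  & $O((k+c)\log(k/\epsi))$ & $\lceil n/c\rceil+c$\\ \bottomrule
\end{tabular}
\end{center}
\end{table}

Let $\mathcal U$ be a set of $n\ge1$ elements, and write $X+u$ for
$X\cup\{u\}$. A function $f:2^{\mathcal U}\to\mathbb R_{\ge0}$ is
\emph{monotone} if every gain $f(X+u)-f(X)$ is nonnegative. It is
\emph{submodular} if the gain of $u\notin Y$ on $Y$ never exceeds its gain
on a subset of $Y$. Given such a function and an integer $k\ge1$, the
problem SMCC asks for a set of at most $k$ elements whose value is close to
$\opt=\max_{|S|\le k}f(S)$.

We use the model of Kuhnle \cite{Kuhnle2021}. Elements arrive in arbitrary
order and occupy unit space. An arithmetic operation takes unit time, and
so does a query for the value of a set, feasible or not. Logarithms inside
$O(\cdot)$ are taken to be at least $1$.

\paragraph{Contributions}
We reprove the two algorithmic theorems stated in the introduction of
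\cite{Kuhnle2021}.
\begin{itemize}
\item Section~\ref{sec:slide} gives a short proof of the main theorem,
with a smaller memory bound (Table~\ref{table:cmp}).
\begin{theorem}[cf.\ {\cite[Theorem 1]{Kuhnle2021}}]\label{thm:main}
For every integer $c\ge1$ and every $\epsi>0$, SMCC has a deterministic
single-pass algorithm that runs in $O(n)$ time and makes at most
$\lceil n/c\rceil+c$ queries. Its memory is $O((k+c)\log(k/\epsi))$, and
in particular $O(ck\log(k)\log(1/\epsi))$. Its guaranteed ratio is at
least $1/(4c)-\epsi$ for every $k$, and tends to $(1-1/e)/(c+1)$ as
$k\to\infty$.
\end{theorem}
\item Section~\ref{sec:multi} deduces the multi-pass theorem. That
deduction is a known argument, included for completeness.
\begin{theorem}[{\cite[Theorem 2]{Kuhnle2021}}]\label{thm:multi}
For every $\epsi>0$, SMCC has a deterministic algorithm with ratio
$1-1/e-\epsi$ that uses $O(1/\epsi)$ passes, $O(k\log k)$ memory, and
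$O(n/\epsi)$ queries and time. For fixed $\epsi$, the time is $O(n)$.
\end{theorem}
\end{itemize}

\subsection{Related Work}\label{sec:rw}

\paragraph{Fast Approximation Algorithms}
If memory is unrestricted, a short argument is known. Add an element to a
set $A$ when its gain is at least $f(A)/k$. Then $f(A)\ge\opt/2$, and the
last $k$ additions are worth at least $f(A)/2$. This is the core of
\cite{Kuhnle2021}. It was found independently by Li et al.\ \cite{Li2022},
and variants appear in Chen, Dey and Kuhnle \cite{Chen2021} and in the
\textsc{Encompassing-Set} algorithm of D\"utting et al.\
\cite{Dutting2024}. The $n$-query algorithm for matroids
\cite{Dutting2023,Balkanski2024} also measures gains against all elements
accepted so far. These arguments do not give Theorem~\ref{thm:main},
because the accepted set can be the whole stream: take additive weights
$3,3^2,\dots,3^n$.

\paragraph{Single-Pass Streaming Algorithms}
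To bound the memory, \textsc{QuickStream} \cite{Kuhnle2021} periodically
deletes the older half of $A$. One must then prove that $f(A)$ still never
decreases across a deletion, and that the deleted batches lose little
value in total.\footnote{The test following a deletion also needs the
value of the shortened set, which has not been queried. The count in
\cite{Kuhnle2021} does not list these evaluations. Our algorithm has no
such step.} A second algorithm handles $k=1$. A third, for which the
analysis is repeated, gives the limiting ratio. Chen and Kuhnle
\cite[Lemma 1]{ChenKuhnle} use the same deletion scheme and the same two
facts for non-monotone functions. We know of no earlier proof of the full
theorem that avoids them.

From \cite{Kuhnle2021} we take the multiplicative threshold, the blocks,
the final split of the newest blocks, and the observation that old blocks
have little value. Comparing the value after an exchange with the value
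before it is the rule of Buchbinder, Feldman and Schwartz
\cite{Buchbinder2015}, who search for the best element to remove;
Chakrabarti and Kale \cite{Chakrabarti2015} gave an earlier swapping
algorithm. What is new here is to apply such a test to a long window whose
oldest block always leaves, and to choose one set of parameters that
serves all $k$ and $c$.

\paragraph{Multi-Pass Streaming Algorithms}
Greedy selection with decreasing thresholds is due to Badanidiyuru and
Vondr\'ak \cite{Badanidiyuru2014}. Both \cite{Kuhnle2021} and
\cite{Li2022} start it from a constant-factor estimate of $\opt$, so that
$O(1/\epsi)$ thresholds suffice. Section~\ref{sec:multi} follows them.

\section{The $\slide_c$ Algorithm}\label{sec:slide}

We may assume $0<\epsi<1$. We may also assume $f(\emptyset)=0$: lowering
this one value preserves monotonicity, submodularity and $\opt$, and
raises the value of no solution. Set
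\[
r=\max\{1,\lfloor k/c\rfloor\},\qquad
q=1+\frac1r,\qquad
\ell=r\left\lceil\log_2\frac{k^2}{\epsi}\right\rceil,\qquad
p=\left\lceil\frac ck\right\rceil .
\]
The stream is read in consecutive \emph{blocks} of $c$ elements, of which
the last may be shorter. Alg.~\ref{alg:slide} stores the $\ell$ most
recently accepted blocks in a queue $W$, which we identify with the union
of its blocks. The split on line~\ref{line:split} exists because
$|R|\le cr\le\max\{k,c\}\le pk$.

\begin{algorithm}[t]
\caption{A single-pass algorithm for all $k,c\ge1$.}\label{alg:slide}
\begin{algorithmic}[1]
\Procedure{$\slide_c$}{$f,k,\epsi$}
\State $W\gets$ empty queue, $v\gets0$
\For{each block $C$}
  \State $x\gets f(W\cup C)$
  \If{$x\ge qv$} \Comment{accept $C$}\label{line:test}
    \State $v\gets x$
    \State append $C$ to $W$; drop the oldest block if $W$ has $\ell+1$ blocks
  \EndIf
\EndFor
\State $R\gets$ union of the $r$ newest blocks of $W$ (all, if there are fewer)
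\State split $R$ into at most $p$ sets of size at most $k$\label{line:split}
\State \textbf{return} the one of largest value
\EndProcedure
\end{algorithmic}
\end{algorithm}

The number $v$ is the answer to the last successful query, and it is not
corrected when a block is dropped. Thus $v$ grows geometrically by
definition, and no lemma is needed to show that growth survives deletion.

\begin{theorem}\label{thm:slide}
The set $S$ returned by $\slide_c$ satisfies $f(S)\ge\rho\,\opt$, where
\[
\rho=\frac{1-q^{-r}}{p\,(1+k/r+3\epsi/k)} .
\]
\end{theorem}

\begin{proof}
We use two standard facts. The first is subadditivity:
\begin{equation}\label{eq:cover}
X\subseteq Y_1\cup\dots\cup Y_t\quad\Longrightarrow\quad
f(X)\le f(Y_1)+\dots+f(Y_t).
\end{equation}
The second follows by adding the elements of an optimal set to $X$ one at
a time. For $\tau\ge0$,
\begin{equation}\label{eq:gain}
f(X+u)-f(X)\le\tau\ \text{ for all }u\notin X
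\quad\Longrightarrow\quad \opt\le f(X)+k\tau .
\end{equation}

Let $B_1,\dots,B_m$ be the accepted blocks in order, and put
$B_i=\emptyset$ for $i\le0$. For every integer $i\le m$, define
\[
A_i=B_{i-\ell}\cup\dots\cup B_i,\qquad v_i=f(A_i).
\]
For $i\ge1$, $A_i$ is the set that was queried when $B_i$ was accepted.
So after $i$ acceptances we have $v=v_i$ and $W=A_i\setminus B_{i-\ell}$.
Line~\ref{line:test}, together with $v_i=0$ for $i\le0$, gives
\begin{equation}\label{eq:growth}
v_{i-j}\le q^{-j}v_i\qquad(i\le m,\ j\ge0).
\end{equation}
Let $\eta=q^{-\ell}$. Bernoulli's inequality gives $q^r\ge2$, so
$\eta\le\min\{1/2,\,\epsi/k^2\}$.

\begin{lemma}\label{lem:opt}
$\opt\le(1+k/r+3\epsi/k)\,v_m$.
\end{lemma}
\begin{proof}
The set $P=B_1\cup\dots\cup B_m$ is covered by
$A_m,A_{m-\ell},A_{m-2\ell},\dots$. By \eqref{eq:cover} and
\eqref{eq:growth},
\[
f(P)\le(1+\eta+\eta^2+\cdots)\,v_m\le(1+2\eta)\,v_m .
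\]
An element $u\notin P$ lies in a block $C$ that was rejected, say after
$i$ acceptances. At that time $f(W\cup C)<qv_i$, and $A_i+u$ is covered by
$W\cup C$ and $A_{i-\ell}$. Hence $f(A_i+u)\le(q+\eta)v_i$. Since
$A_i\subseteq P$, submodularity gives
\[
f(P+u)-f(P)\le f(A_i+u)-v_i\le(1/r+\eta)\,v_m .
\]
Now \eqref{eq:gain} yields $\opt\le\bigl(1+k/r+(k+2)\eta\bigr)v_m$, and
$(k+2)\eta\le3\epsi/k$.
\end{proof}

\begin{lemma}\label{lem:recent}
$f(R)\ge(1-q^{-r})\,v_m$.
\end{lemma}
\begin{proof}
As $\ell\ge r$, we have $R=B_{m-r+1}\cup\dots\cup B_m$. So $A_m$ is
covered by $R$ and $A_{m-r}$, and $v_m\le f(R)+q^{-r}v_m$.
\end{proof}

The best of at most $p$ parts of $R$ has value at least $f(R)/p$, so the
two lemmas prove the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There is one query per block, and there are at most $p\le c$ queries at
the end. Each element enters and leaves the queue at most once, so the
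time is $O(n)$. At most $c(\ell+1)$ elements are stored, which is
$O((k+c)\log(k/\epsi))$ because $cr\le\max\{k,c\}$.

For the ratio, we check that $p(1+k/r)\le2c$.
\begin{itemize}
\item If $k\ge c$, then $p=1$ and $k\le rc+c-1\le r(2c-1)$.
\item If $k<c$, then $r=1$, $p\ge2$ and $c\ge(p-1)k+1$. Therefore
$2c-p(1+k)\ge(p-2)(k-1)\ge0$.
\end{itemize}
Together with $q^r\ge2$ and $p\le c$, this gives
$\rho\ge1/(4c+6c\epsi)\ge1/(4c)-\epsi$. Finally, fix $c$ and $\epsi$ and
let $k\to\infty$. Then $p=1$ eventually, $k/r\to c$, and $q^r\to e$. Hence
$\rho\to(1-1/e)/(c+1)$.
\end{proof}

\section{Multi-Pass Streaming Algorithm with Ratio $1-1/e-\epsi$}
\label{sec:multi}

Let $0<\epsi<1$. Run $\slide_1$ with accuracy $1/20$, and let $\Gamma$ be
five times the value of its output. By Theorem~\ref{thm:main},
$\opt\le\Gamma\le5\,\opt$. Put $\tau_j=(1-\epsi)^j\Gamma/k$ and
$J=\lceil3/\epsi\rceil$. Starting from $S=\emptyset$, make passes
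$j=1,\dots,J$. In pass $j$, add to $S$ each element whose gain on the
current $S$ exceeds $\tau_j$. Return $S$ as soon as $|S|=k$, or else after
pass $J$.

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
The initial pass uses $O(k\log k)$ memory and $O(n)$ time. Each of the $J$
later passes uses $O(k)$ memory and one query per element.

Consider the deficit $d=\opt-f(S)$, which never increases. When pass $j$
is complete, every element outside $S$ has gain at most $\tau_j$ by
submodularity, so $d\le k\tau_j$ by \eqref{eq:gain}. This bound also holds
at the start with $j=0$, because $\opt\le\Gamma$. Each addition in pass
$j$ therefore reduces $d$ by at least
$\tau_j=(1-\epsi)\tau_{j-1}\ge(1-\epsi)d/k$. If $k$ elements are added,
then
\[
d\le\Bigl(1-\frac{1-\epsi}{k}\Bigr)^k\opt\le e^{\epsi-1}\opt
\le(1/e+\epsi)\,\opt .
\]
Otherwise pass $J$ is completed, and
$d\le k\tau_J\le5e^{-3}\opt\le\opt/e$.
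\end{proof}

\section{Conclusions}
Testing a new block against the last recorded query value makes geometric
growth part of the algorithm's definition. Kuhnle's single-pass theorem
then follows by covering three sets with windows: the union of the
accepted blocks, a window together with a rejected element, and the final
window. The same algorithm and argument handle $k=1$, general $k$, and the
limit $k\to\infty$.

\end{document}
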